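\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Energy identity and no neck property for $\alpha$-YMH fields]
{A short proof of the energy identity and the no neck property for
$\alpha$-Yang--Mills--Higgs fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\alpha$-Yang--Mills--Higgs fields; energy identity; no neck property;
conservation law; pointwise gradient estimate}
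\subjclass[2020]{58E15, 53C43}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ai, Li and Zhu that
$\alpha$-Yang--Mills--Higgs fields on a surface, with a round sphere as fiber,
lose no energy and form no necks as $\alpha\to1$. Both assertions follow from one
pointwise gradient estimate, which covers all bubbles at once. If the estimate
failed, a blow-up would converge to a nonzero multiple of $\log|x|$, whose flux
is incompatible with the rotational symmetry of the sphere. The proof needs no
Hodge decomposition, compensated compactness or Lorentz spaces, and no reduction
to a single bubble.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a principal bundle over a closed Riemannian surface $(\Sigma,g)$ whose
compact structure group $G$ acts orthogonally on $\mathbb R^K$, and the associated
bundle with fiber $S^{K-1}$. Fix a smooth gauge-invariant potential $\mu$ on the
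latter. For $\alpha\ge1$, a connection $A$ and a section $\phi$, put
\[
 \mathcal L_\alpha(A,\phi)=\frac12\int_\Sigma
 \Big((1+|\nabla_A\phi|^2)^\alpha-1+|F_A|^2+|\mu(\phi)|^2\Big)\,dv_g .
\]
Then $\mathcal L=\mathcal L_1$ is the Yang--Mills--Higgs (YMH) functional, and
$\mathcal L_\alpha$ is its perturbation in the manner of Sacks and Uhlenbeck
\cite{SU}. The critical points of $\mathcal L_\alpha$ are the
\emph{$\alpha$-YMH fields}. Song used them to construct YMH fields, by means of
the following convergence theorem.

\begin{prop}[\cite{Song}]\label{prop:song}
Let $\alpha_n\searrow1$, and let $(A_n,\phi_n)$ be smooth $\alpha_n$-YMH fields
with $\mathcal L_{\alpha_n}(A_n,\phi_n)\le\Lambda$. Up to a subsequence and gauge
transformations, there are a finite set $\mathcal S$ and a smooth YMH field
$(A_\infty,\phi_\infty)$ such that
\begin{enumerate}
\item $A_n\to A_\infty$ uniformly;
\item $(A_n,\phi_n)\to(A_\infty,\phi_\infty)$ smoothly on compact sets disjoint
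from $\mathcal S$;
\item $\lim_{r\to0}\liminf_{n}\int_{D_r(x)}|\nabla_{A_n}\phi_n|^2>0$ for every
$x\in\mathcal S$.
\end{enumerate}
\end{prop}

The question is whether the harmonic spheres that split off at $\mathcal S$
account for all the lost energy, and whether they are attached without necks. For
$\alpha$-harmonic maps into general targets the answer is negative, by work of
Y.~Li and Wang \cite{LW1,LW2}. It is positive for round spheres, by J.~Li and
X.~Zhu \cite{LZ}, and for homogeneous targets, by Bayer and Roberts \cite{BR}.
Ai, J.~Li and M.~Zhu \cite{ALZ} extended the result of \cite{LZ} to
$\alpha$-YMH fields. Our purpose is to give a simpler proof of their theorem.

The problem is local. We work on the closed unit disc $\bar D$ with a smooth
metric $g=\kappa|dx|^2$. In a trivialization, $A=d+a$ and the section is a map
$u:\bar D\to S^{K-1}$. We write $E(\omega)=\frac12\int_{\mathbb R^2}|d\omega|^2$.

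\begin{defn}\label{def:bubble}
A \emph{bubble} of $(u_n)$ consists of points $x_n$ converging to a point of
$\mathcal S$, radii $r_n\to0$, and a nonconstant harmonic map
$\omega:S^2=\mathbb R^2\cup\{\infty\}\to S^{K-1}$, such that
$u_n(x_n+r_n\,\cdot)\to\omega$ in $C^1_{\rm loc}$ off a finite subset of
$\mathbb R^2$. Sequences $(x_n,r_n)$ and $(x_n',r_n')$ are \emph{separated} if
\begin{equation}\label{eq:sep}
 \frac{r_n}{r_n'}+\frac{r_n'}{r_n}+\frac{|x_n-x_n'|}{r_n+r_n'}\to\infty .
\end{equation}
A family $(x_n^j,r_n^j,\omega^j)$, $1\le j\le m$, of pairwise separated bubbles is
\emph{complete} if no subsequence of $(u_n)$ has a bubble separated from all of
them. We put
\[
 \omega_n^j(x)=\omega^j\Big(\frac{x-x_n^j}{r_n^j}\Big)-\omega^j(\infty),
 \qquad \rho_n^j(x)=r_n^j+|x-x_n^j| .
\]
A \emph{neck} consists of points $y_n\in D$ and radii $0<\sigma_n<\tau_n\le1$ with
$\sigma_n/\tau_n\to0$ that have no bubble between them: for some constant $L$,
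each $j$ satisfies $\rho_n^j(y_n)\le L\sigma_n$ or $\rho_n^j(y_n)\ge\tau_n/L$.
\end{defn}

A complete family always exists along a subsequence; see
Remark~\ref{rmk:complete}.

\begin{thm}[\cite{ALZ}]\label{thm:main}
Let $\alpha_n\searrow1$, and let $(A_n,u_n)$ be smooth $\alpha_n$-YMH fields on
$\bar D$ with fiber $S^{K-1}$ and $\mathcal L_{\alpha_n}(A_n,u_n;D)\le\Lambda$.
Suppose that they converge on $\bar D$ to $(A_\infty,u_\infty)$ as in
Proposition~\ref{prop:song}, with $\mathcal S\subset D$, and let
$(x_n^j,r_n^j,\omega^j)$, $1\le j\le m$, be a complete family of bubbles.
\begin{enumerate}
\item \emph{Energy identity:}
\begin{equation}\label{eq:EI}
 \lim_{n\to\infty}\mathcal L_{\alpha_n}(A_n,u_n;D)
 =\mathcal L(A_\infty,u_\infty;D)+\sum_{j=1}^mE(\omega^j).
\end{equation}
\item \emph{No neck property:} the remainder
$v_n=u_n-u_\infty-\sum_{j=1}^m\omega_n^j$ tends to $0$ uniformly on $\bar D$, and
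on every neck
\begin{equation}\label{eq:NN}
 \lim_{\delta\to0}\lim_{R\to\infty}\limsup_{n\to\infty}\
 \osc_{D\cap D_{\delta\tau_n}(y_n)\setminus D_{R\sigma_n}(y_n)}u_n=0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{ALZ} the metric on $D$ is Euclidean, and \eqref{eq:NN} is written for
$(y_n,\sigma_n,\tau_n)=(x_n^j,r_n^j,1)$. This is the neck in the one-bubble case
to which that paper reduces. (Centering the outer disc at $\lim x_n^j$ makes no
difference.) When several bubbles form at one point, such an annulus may contain
another bubble, and the assertion is to be read on each neck, as above. The result
on $\Sigma$ follows by taking isothermal discs around the points of $\mathcal S$.
\end{rmk}

The proof in \cite{ALZ}, like those in \cite{LZ,BR}, uses a conservation law to
exhibit a Jacobian structure, and then applies Wente-type estimates in Lorentz
spaces. We only integrate the conservation law over a disc. From now on norms and
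integrals are Euclidean, and
\[
 \psi=\nabla_Au=du+au,\qquad f=\alpha(1+\kappa^{-1}|\psi|^2)^{\alpha-1}\ge1 .
\]
The next three statements are made under the hypotheses of
Theorem~\ref{thm:main}. Constants $C$ may depend on the sequence, but not on $n$,
and we often drop the index $n$.

\begin{prop}[Conservation law]\label{prop:flux}
For every disc $D_t(y)\subset D$, with outer normal $\nu$,
\begin{equation}\label{eq:flux}
 \Big|\int_{\partial D_t(y)}f\,u\wedge\psi_\nu\Big|\le Ct^{1/2}.
\end{equation}
\end{prop}

To state the main estimate, give the limit map the index $0$ by setting
$x_n^0=0$, $r_n^0=1$, $\rho_n^0(x)=1+|x|$ and $\omega_n^0=u_\infty$. The
$N=(m+1)^2$ numbers $s_n^{jk}=\rho_n^k(x_n^j)$, $0\le j,k\le m$, will be called
the \emph{scales}. They include $1$ and every $r_n^j$. Define
\[
 \rho_n(x)=\min_{0\le j\le m}\rho_n^j(x),\qquad
 w_n(t)=\sum_{j,k=0}^m\min\Big\{\frac t{s_n^{jk}},\frac{s_n^{jk}}t\Big\}^{1/2}.
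\]
Thus $w_n(t)$ is small exactly when $t$ is far from every scale. For a single
bubble, $w_n(t)$ is comparable to $t^{1/2}+(r_n^1/t)^{1/2}$ on $[r_n^1,1]$.

\begin{thm}[Gradient estimate]\label{thm:gradient}
On $\bar D$ we have $\rho_n|du_n|\le C\,w_n(\rho_n)$.
\end{thm}

Integrating over the disc and along segments then controls the Dirichlet energy
and the oscillation of $v_n$. To pass from the Dirichlet energy to the
$\alpha$-energy, we apply the following inequality on one circle.

\begin{prop}[Pohozaev inequality]\label{prop:poho}
For every disc $D_t(y)\subset D$,
\begin{equation}\label{eq:poho}
 (\alpha-1)\int_{D_t(y)}f|\psi|^2
 \le Ct\int_{\partial D_t(y)}f(1+|\psi|^2)+Ct^{1/2}.
\end{equation}
\end{prop}

Several of the ideas come from earlier work. The conserved current $u\wedge du$
goes back to Shatah \cite{Sh} and Chen \cite{Ch}; its $\alpha$-harmonic and gauged
versions are used in \cite{LZ,ALZ}. Logarithmic limits of normalized necks, and the
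Pohozaev identity as a link between $\alpha-1$ and the bubble radius, appear in
\cite{LW1}; the gauged Pohozaev identity is in \cite{ALZ}. Closest to our use of
the flux is the paper of Qian and Yin \cite{QY}, who bound the logarithmic
coefficient in the neck expansion of harmonic maps into homogeneous spaces in this
way. Y.~Li and Qi \cite{LQ} derive from three-circle inequalities a general
dichotomy on necks between exponential decay and a dominant logarithmic mode, and
combine it with Pohozaev identities or conservation laws. Pointwise neck estimates
for $\alpha$-harmonic maps into spheres were obtained by Da Lio, Rivi\`ere and
Schlagenhauf \cite{DRS}. The function $\rho_n$, and the plan of improving a weak
pointwise estimate to a strong one, are modeled on Druet, Hebey and Robert
\cite{DHR}. Proving a weighted bound by blowing up at a maximum point is a
standard device of gluing theory; see for instance \cite{PR}.

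What we add is that one such blow-up, combined with \eqref{eq:flux}, handles the
whole bubble tree. It requires no three-circle inequality or neck expansion, no
reduction to one bubble as in \cite{DT}, and no prior uniform bound for $f$ or
$F_A$. Proposition~\ref{prop:song} only supplies the setting of the theorem, and no
result of \cite{ALZ} is used.

Section~\ref{sec:pre} contains a compactness lemma and the elementary properties
of bubbles. Propositions~\ref{prop:flux} and~\ref{prop:poho} and
Theorem~\ref{thm:gradient} are proved in Section~\ref{sec:laws}. The two parts of
Theorem~\ref{thm:main} are deduced in Sections~\ref{sec:EI} and~\ref{sec:NN}.

\section{Preliminaries}\label{sec:pre}

This section first establishes the compactness of rescaled fields, and then turns
completeness into a pointwise statement. Besides the Sobolev embeddings and
standard elliptic regularity, we use the following classical facts.
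\begin{itemize}
\item For smooth compactly supported vector fields $X$ on $\mathbb R^2$, the
matrix $\partial X$ of first derivatives satisfies the Calder\'on--Zygmund
inequality \cite[Ch.~III]{St}
\begin{equation}\label{eq:CZ}
 \|\partial X\|_{L^4}\le C\big(\|\div X\|_{L^4}+\|\curl X\|_{L^4}\big).
\end{equation}
\item A harmonic map of finite energy from $S^2$ minus a finite set to $S^{K-1}$
extends smoothly to $S^2$. If it is nonconstant, its energy is at least a fixed
positive number \cite[\S3]{SU}.
\end{itemize}
The hypotheses of Theorem~\ref{thm:main}, including completeness, are inherited by
subsequences, to which we pass without changing notation. We may assume
$\alpha_n\le2$.

\subsection{The local equations and compactness}
Let $\nabla_i$ be the covariant derivative of $A$ in the direction $x^i$. Repeated
coordinate indices $i,l\in\{1,2\}$ are summed. Since $a_i$ acts
skew-symmetrically, $\psi_i=\nabla_iu$ is orthogonal to $u$. The Euler--Lagrange
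equation for $u$ and the definition of curvature read
\begin{equation}\label{eq:EL}
 \nabla_i(f\psi_i)+f|\psi|^2u=b,\qquad
 \nabla_i\psi_l-\nabla_l\psi_i=F_{il}u .
\end{equation}
Here $b$ is the fiber gradient of $\frac\kappa2|\mu|^2$ at $u$. We have
$|a|+|b|\le C$, and
\begin{equation}\label{eq:bounds}
 \|f(1+|\psi|^2)\|_{L^1(D)}+\|f(1+|\psi|)\|_{L^{4/3}(D)}+\|F_{12}\|_{L^4(D)}\le C.
\end{equation}
The first two bounds follow from $\mathcal L_\alpha\le\Lambda$, because
$\frac43(\alpha-\frac12)\le\alpha$. For the third, the Euler--Lagrange equation
for $A$ gives $|\nabla_i(\kappa^{-1}F_{12})|\le Cf|\psi|$. By Kato's inequality,
$\kappa^{-1}|F_{12}|$ is therefore bounded in $W^{1,4/3}(D)\subset L^4(D)$. Note
also that $\|du\|_{L^2(D)}\le C$.

\begin{lem}\label{lem:compact}
Let $y_n\to y\in D$ and $\lambda_n\to0$, and let $\Omega$ be the complement of a
finite set in $\mathbb R^2$. Suppose that the maps
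\[
 h_n(x)=\epsilon_n^{-1}\big(u_n(y_n+\lambda_nx)-p_n\big),\qquad
 \epsilon_n>0,\quad p_n\in\mathbb R^K,
\]
are bounded in $C^1_{\rm loc}(\Omega)$, where either
\[
 \text{\rm(a)}\ \ \epsilon_n=1\text{ and }p_n=0,\qquad\text{or}\qquad
 \text{\rm(b)}\ \ \epsilon_n\to0\text{ and }\lambda_n/\epsilon_n\to0 .
\]
Then a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a map $h$. In case
{\rm(a)}, $h$ extends to a harmonic map $S^2\to S^{K-1}$. In case {\rm(b)},
$\Delta h=0$ in $\Omega$.
\end{lem}

\begin{proof}
Differentiating $f$ gives
$|d\log f|\,|\psi|\le(\alpha-1)(2|\partial\psi|+C|\psi|)$. Dividing the first
equation of \eqref{eq:EL} by $f$ and using the second, we obtain
\[
 \big|\div\psi+|\psi|^2u\big|+|\curl\psi|
 \le2(\alpha-1)|\partial\psi|+C(1+|\psi|+|F_{12}|).
\]
The fields $\Psi_n(x)=\epsilon_n^{-1}\lambda_n\psi_n(y_n+\lambda_nx)
=dh_n(x)+O(\lambda_n/\epsilon_n)$ are locally bounded in $\Omega$. Multiplication
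by $\lambda_n^2/\epsilon_n$ yields
\begin{equation}\label{eq:rescaled}
 \big|\div\Psi_n+\epsilon_n|\Psi_n|^2u_n(y_n+\lambda_n\,\cdot)\big|+|\curl\Psi_n|
 \le2(\alpha_n-1)|\partial\Psi_n|+R_n .
\end{equation}
By \eqref{eq:bounds}, the $L^4$ norm of $R_n$ on a compact subset of $\Omega$ is
$O(\lambda_n+\lambda_n^{3/2}/\epsilon_n)=o(1)$. For $\chi\in C_c^\infty(\Omega)$,
\eqref{eq:CZ} now gives
\[
 \|\partial(\chi\Psi_n)\|_{L^4}
 \le C(\alpha_n-1)\|\partial(\chi\Psi_n)\|_{L^4}+C_\chi .
\]
So $\Psi_n$ is bounded in $W^{1,4}_{\rm loc}\subset C^{0,1/2}_{\rm loc}$. Along a
subsequence, $h_n\to h$ in $C^1_{\rm loc}$ and $\Psi_n\to dh$ locally uniformly.
The right side of \eqref{eq:rescaled} tends to $0$ in $L^4_{\rm loc}$. Hence
$\Delta h=0$ in case (b). In case (a), $h$ is a sphere-valued $C^1$ weak solution
of $\Delta h+|dh|^2h=0$ with finite energy, so it is smooth and extends to $S^2$.
\end{proof}

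\subsection{Bubbles and the weight}
Since $\omega^j$ is smooth at $\infty$ and $u_\infty$ is smooth on $\bar D$,
\begin{equation}\label{eq:decay}
 |\omega_n^j|\le C\frac{r_n^j}{\rho_n^j},\qquad
 |d\omega_n^j|\le C\frac{r_n^j}{(\rho_n^j)^2}
 \qquad\text{on }\bar D,\quad0\le j\le m .
\end{equation}
Moreover, for $j,k\ge1$,
\begin{equation}\label{eq:orth}
 d\omega_n^j\rightharpoonup0\ \text{ in }L^2(D),\qquad
 \int_D\langle d\omega_n^j,d\omega_n^k\rangle\to2\delta_{jk}E(\omega^j).
\end{equation}
Only the case $j\ne k$ needs comment. Approximate $d\omega^j$ and $d\omega^k$ in
$L^2$ by bounded forms with compact support. The integral is then
$O(\min\{r_n^j/r_n^k,r_n^k/r_n^j\})$, and it vanishes when
$|x_n^j-x_n^k|/(r_n^j+r_n^k)$ is large. So it tends to $0$ by \eqref{eq:sep}.

\begin{rmk}\label{rmk:complete}
For any family of pairwise separated bubbles, weak convergence after rescaling
gives $\int_D\langle du_n,d\omega_n^j\rangle\to2E(\omega^j)$. Expanding
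$\|du_n-\sum_{j\ge1}d\omega_n^j\|_{L^2}^2\ge0$ with \eqref{eq:orth}, we find
$2\sum_jE(\omega^j)\le\sup_n\|du_n\|_{L^2}^2$. This bounds the number of bubbles.
Adding bubbles one at a time along subsequences therefore ends with a complete
family.
\end{rmk}

The function $\rho_n$ is $1$-Lipschitz on $\mathbb R^2$, and $\rho_n\le2$ on
$\bar D$.

\begin{lem}\label{lem:weight}
The weight has the following properties.
\begin{enumerate}
\item[(i)] $w_n(t')\le\max\{t'/t,t/t'\}^{1/2}\,w_n(t)$ for all $t,t'>0$.
\item[(ii)] $\int_0^\infty\big(w_n(t)+w_n(t)^{1/2}\big)\,dt/t\le C$.
\item[(iii)] $\rho_n|d\omega_n^j|\le Cw_n(\rho_n)$ on $\bar D$, for $0\le j\le m$.
\item[(iv)] If $t_n\ge r_n^j$ and $w_n(t_n)\to0$, then
$\rho_n(x_n^j+t_nx)/t_n\to|x|$ locally uniformly on $\mathbb R^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (i) and (ii) are checked term by term. Since
$\rho_n^j\ge\max\{\rho_n,r_n^j\}$, \eqref{eq:decay} gives
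$\rho_n|d\omega_n^j|\le C\min\{\rho_n/r_n^j,r_n^j/\rho_n\}$, which implies (iii).
In (iv), each ratio $s_n^{jk}/t_n$ is either at most $w_n(t_n)^2$ or at least
$w_n(t_n)^{-2}$. By the triangle inequality, $\rho_n^k(x_n^j+t_nx)/t_n$ is within
$w_n(t_n)^2$ of $|x|$ in the first case, and is at least $w_n(t_n)^{-2}-|x|$ in
the second. For large $n$, the first case occurs for $k=j$.
\end{proof}

The next lemma is the only place where completeness is used.

\begin{lem}\label{lem:weak}
We have $\rho_n|du_n|\le C$ on $\bar D$, and
$\eta_n:=\max_{\bar D}\rho_n|dv_n|\to0$.
\end{lem}

\begin{proof}
Suppose that $\max\rho_n|du_n|\to\infty$ along a subsequence. Let $y_n$ be a
maximum point and $\lambda_n=|du_n(y_n)|^{-1}$. Then
$\lambda_n/\rho_n(y_n)\to0$. In particular $\lambda_n\to0$, so we may assume that
$y_n$ tends to a point of $\mathcal S$. Locally uniformly in $x$,
\[
 \lambda_n|du_n(y_n+\lambda_nx)|\le\frac{\rho_n(y_n)}{\rho_n(y_n+\lambda_nx)}\to1 .
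\]
Lemma~\ref{lem:compact}(a) gives a bubble $(y_n,\lambda_n,h)$ with $|dh(0)|=1$. It
is separated from all the others, because $\rho_n^j(y_n)/\lambda_n\to\infty$. This
contradicts completeness and proves the first assertion.

For the second, take any subsequence and any points $y_n\to y\in\bar D$, and put
$\lambda_n=\rho_n(y_n)$. It suffices to show that $\lambda_n\,dv_n(y_n)\to0$ along
a further subsequence. If $y\notin\mathcal S$, this follows from \eqref{eq:decay}
and the convergence of $u_n$ near $y$. Let $y\in\mathcal S$. Then $\lambda_n\to0$,
since otherwise the first assertion would bound a subsequence of $du_n$ near $y$,
contrary to Proposition~\ref{prop:song}(3).

We may assume that each $(x_n^j-y_n)/\lambda_n$ converges in
$\mathbb R^2\cup\{\infty\}$. Let $Z$ be the set of finite nonzero limits. The
function $\rho_n(y_n+\lambda_nx)/\lambda_n$ is at least $1-|x|$, and also at least
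$\min_j|x-(x_n^j-y_n)/\lambda_n|$. So it is locally bounded away from $0$ on
$\mathbb R^2\setminus Z$. By the first assertion and Lemma~\ref{lem:compact}(a), we
may assume that $u_n(y_n+\lambda_n\,\cdot)$ converges there to a harmonic sphere
$h$, possibly constant. In particular, $\lambda_n\,du_n(y_n)\to dh(0)$.

We may also assume that, for each $j$, the quantity in \eqref{eq:sep} formed from
$(y_n,\lambda_n)$ and $(x_n^j,r_n^j)$ is bounded or tends to infinity. In the
latter case, which includes $j=0$,
\[
 \lambda_n|d\omega_n^j(y_n)|
 \le C\,\frac{\lambda_n}{\rho_n^j(y_n)}\cdot\frac{r_n^j}{\rho_n^j(y_n)}\to0,
\]
because both fractions are at most $1$, and a positive lower bound for both would
bound the quantity in \eqref{eq:sep}. If this case occurs for all $j$, then $h$ is
constant by completeness, and we are done. Otherwise the bounded case occurs for
exactly one $j$, as the bubbles are pairwise separated. Along a subsequence,
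$(y_n-x_n^j)/r_n^j\to\zeta$ and $\lambda_n/r_n^j\to\ell\in(0,\infty)$. Then
$h(x)=\omega^j(\zeta+\ell x)$, so $\lambda_n\,d\omega_n^j(y_n)\to dh(0)$. Again
$\lambda_n\,dv_n(y_n)\to0$.
\end{proof}

\section{The conservation law, the Pohozaev inequality and the gradient estimate}
\label{sec:laws}

Here we obtain the two integral inequalities from \eqref{eq:EL} and the divergence
theorem. We then use the first of them to prove the gradient estimate.

\subsection{The conservation law}
\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Use $\partial_iu=\psi_i-a_iu$, the first equation of \eqref{eq:EL}, and
$\psi_i\wedge\psi_i=u\wedge u=0$. They give
\[
 \partial_i(f\,u\wedge\psi_i)
 =u\wedge b-f\big((a_iu)\wedge\psi_i+u\wedge(a_i\psi_i)\big).
\]
By \eqref{eq:bounds}, the right side is bounded in $L^{4/3}(D)$. By H\"older's
inequality, its integral over $D_t(y)$ has norm at most $Ct^{1/2}$.
\end{proof}

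\subsection{The Pohozaev inequality}
\begin{proof}[Proof of Proposition~\ref{prop:poho}]
Put
\[
 e=\kappa(1+\kappa^{-1}|\psi|^2)^\alpha=\frac f\alpha(\kappa+|\psi|^2),\qquad
 T_{il}=f\langle\psi_i,\psi_l\rangle-\frac e2\,\delta_{il}.
\]
We have $\partial_le=2f\langle\psi_i,\nabla_l\psi_i\rangle
+(e-f|\psi|^2)\partial_l\log\kappa$. Hence \eqref{eq:EL} gives
\[
 \partial_iT_{il}=\langle b,\psi_l\rangle+f\langle\psi_i,F_{il}u\rangle
 -\tfrac12(e-f|\psi|^2)\,\partial_l\log\kappa ,
\]
which is bounded in $L^1(D)$ by \eqref{eq:bounds}. The divergence theorem for the
vector field $(x-y)^lT_{il}$ yields
\[
 \int_{D_t(y)}\Big(\frac{\alpha-1}\alpha f|\psi|^2-\frac{\kappa f}\alpha\Big)
 =\int_{D_t(y)}T_{ii}=t\int_{\partial D_t(y)}T(\nu,\nu)+O(t).
\]
Finally, $|T|\le Cf(1+|\psi|^2)$, and $\int_{D_t(y)}f\le Ct^{1/2}$ by
\eqref{eq:bounds}.
\end{proof}

\subsection{The gradient estimate}
\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
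Let $M_n$ be the maximum of $\rho_n|du_n|/w_n(\rho_n)$ over $\bar D$, attained at
$y_n$. Suppose that $M_n\to\infty$ along a subsequence, and put
\[
 \lambda_n=\rho_n(y_n),\qquad
 \epsilon_n=\lambda_n|du_n(y_n)|=M_nw_n(\lambda_n).
\]

\step{1}{The maximum lies in a neck}
By Lemma~\ref{lem:weak} and Lemma~\ref{lem:weight}(iii),
\[
 \epsilon_n\le\eta_n+Cw_n(\lambda_n)=\eta_n+C\epsilon_n/M_n .
\]
Hence $\epsilon_n\to0$ and $w_n(\lambda_n)\to0$. Since $1$ is a scale and
$\lambda_n\le2$,
\begin{equation}\label{eq:small}
 \lambda_n^{1/2}\le2w_n(\lambda_n)=o(\epsilon_n).
\end{equation}
In particular $\lambda_n\to0$, and we may assume that $\lambda_n=\rho_n^j(y_n)$ for
a fixed $j\ge1$. By Lemma~\ref{lem:weight}(iv),
\[
 \hat\rho_n(x):=\rho_n(x_n^j+\lambda_nx)/\lambda_n\to|x|
 \quad\text{locally uniformly.}
\]
The points $z_n=(y_n-x_n^j)/\lambda_n$ satisfy $|z_n|\le1$ and
$\hat\rho_n(z_n)=1$, so $|z_n|\to1$.

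\step{2}{The blow-up is a logarithm}
Let $h_n(x)=\epsilon_n^{-1}\big(u_n(x_n^j+\lambda_nx)-u_n(y_n)\big)$. Then
$h_n(z_n)=0$ and $|dh_n(z_n)|=1$. The definition of $M_n$ and
Lemma~\ref{lem:weight}(i) give
\[
 \hat\rho_n|dh_n|\le\frac{w_n(\lambda_n\hat\rho_n)}{w_n(\lambda_n)}
 \le\max\{\hat\rho_n,\hat\rho_n^{-1}\}^{1/2}.
\]
By \eqref{eq:small} and Lemma~\ref{lem:compact}(b), a subsequence converges in
$C^1_{\rm loc}(\mathbb R^2\setminus\{0\})$ to an $\mathbb R^K$-valued harmonic
function $h$ with
\[
 |x|\,|dh(x)|\le\max\{|x|,|x|^{-1}\}^{1/2}.
\]
This bound forces the Laurent series of the holomorphic function
$2z\,\partial_zh=r\partial_rh-\sqrt{-1}\,\partial_\theta h$ to reduce to its
constant term. As $h$ is periodic in $\theta$, the constant $\partial_\theta h$ is
zero. The normalization at $z_n$ now gives
\[
 h(x)=\xi\log|x|,\qquad \xi\in\mathbb R^K,\quad|\xi|=1 .
\]

\step{3}{The logarithm has too much flux}
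We may assume that $u_n(y_n)\to p\in S^{K-1}$. Uniformly on the circle
$\Gamma_n=\partial D_{\lambda_n}(x_n^j)$,
\[
 u_n\to p,\qquad
 \frac{\lambda_n}{\epsilon_n}\psi_\nu
 =\partial_rh_n+O\Big(\frac{\lambda_n}{\epsilon_n}\Big)\to\xi .
\]
Since $\psi_\nu\perp u_n$, we have $\xi\perp p$, and so $|p\wedge\xi|=1$. Because
$f\ge1$, it follows that
$\langle f\,u_n\wedge\psi_\nu,\,p\wedge\xi\rangle\ge\epsilon_n/(2\lambda_n)$ on
$\Gamma_n$ for large $n$. Integrating over $\Gamma_n$ and using \eqref{eq:flux}, we
get $\pi\epsilon_n\le C\lambda_n^{1/2}$. This contradicts \eqref{eq:small}.
\end{proof}

\section{The energy identity}\label{sec:EI}

We first show that $f_n\to1$, so that $\mathcal L_{\alpha_n}$ may be replaced by
$\mathcal L$. We then show that the remainder $v_n$ carries no energy in the limit.

\begin{lem}\label{lem:f}
The functions $f_n$ converge to $1$ uniformly on $\bar D$.
\end{lem}

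\begin{proof}
Let $r_n=\min_{0\le j\le m}r_n^j$. Since $\rho_n\ge r_n$, Lemma~\ref{lem:weak}
gives $|\psi_n|\le C/r_n$. Therefore
\begin{equation}\label{eq:fupper}
 1\le f_n\le\alpha_nC^{\alpha_n-1}r_n^{2-2\alpha_n},
\end{equation}
and it suffices to show that $(\alpha_n-1)\log r_n\to0$. This is trivial if $m=0$.
Otherwise, passing to a subsequence and relabeling, we may assume $r_n=r_n^1$.

There are at most $N$ scales, among them $r_n$ and $1$. So two consecutive scales
in $[r_n,1]$ have ratio at least $r_n^{-1/N}$. Let $t_n$ be their geometric mean,
and put $\gamma=1/(4N)$. Then
\[
 t_n/r_n\to\infty,\qquad t_n^{1/2}\le w_n(t_n)\le Nr_n^\gamma .
\]
We apply \eqref{eq:poho} on $D_{t_n}(x_n^1)$. On the boundary circle,
Theorem~\ref{thm:gradient} and Lemma~\ref{lem:weight}(i),(iv) give
$t_n(1+|\psi_n|)\le Cr_n^\gamma$. By \eqref{eq:fupper}, the right side of
\eqref{eq:poho} is thus at most $Cr_n^{2-2\alpha_n}r_n^\gamma$.

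For the left side, fix a closed disc $B$ on which $d\omega^1\ne0$ and
$u_n(x_n^1+r_n\,\cdot)\to\omega^1$ in $C^1$. For large $n$, the disc
$x_n^1+r_nB$ lies in $D_{t_n}(x_n^1)$, and $|\psi_n|\ge1/(Cr_n)$ on it. Hence the
left side is at least $C^{-1}(\alpha_n-1)r_n^{2-2\alpha_n}$. Cancelling
$r_n^{2-2\alpha_n}$, we obtain
\[
 \alpha_n-1\le Cr_n^\gamma .
\]
Since $r_n\to0$, this implies $(\alpha_n-1)\log r_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The function $\rho_n|dv_n|$ is at most $\eta_n$. It is also at most
$Cw_n(\rho_n)$, by Theorem~\ref{thm:gradient} and Lemma~\ref{lem:weight}(iii).
Taking the geometric mean gives $|dv_n|\le C\eta_n^{1/2}q_n(\rho_n)$, where
$q_n(t)=w_n(t)^{1/2}/t$. By Lemma~\ref{lem:weight}(i), $q_n$ is decreasing, so
\begin{equation}\label{eq:remainder}
 |dv_n(x)|\le C\eta_n^{1/2}\sum_{j=0}^mq_n(|x-x_n^j|).
\end{equation}
Polar coordinates and Lemma~\ref{lem:weight}(ii) yield
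\[
 \int_D|dv_n|^2\le C\eta_n\int_0^\infty w_n(t)\,\frac{dt}t\le C\eta_n\to0 .
\]
Also $a_nu_n\to a_\infty u_\infty$ in $L^2$ by dominated convergence. Hence
$\psi_n-\nabla_{A_\infty}u_\infty-\sum_{j\ge1}d\omega_n^j\to0$ in $L^2(D)$, and
\eqref{eq:orth} gives
\[
 \frac12\int_D|\psi_n|^2\to
 \frac12\int_D|\nabla_{A_\infty}u_\infty|^2+\sum_{j=1}^mE(\omega^j).
\]
The sequences $F_{A_n}$ and $\mu(u_n)$ are bounded in $L^4$ and converge almost
everywhere, so they converge in $L^2$. Thus $\mathcal L(A_n,u_n;D)$ tends to the
right side of \eqref{eq:EI}. Finally, by Lemma~\ref{lem:f} and \eqref{eq:bounds},
\[
 \mathcal L_{\alpha_n}(A_n,u_n;D)-\mathcal L(A_n,u_n;D)
 =\frac12\int_D\Big(\frac{f_n}{\alpha_n}-1\Big)(\kappa+|\psi_n|^2)\to0 .\qedhere
\]
\end{proof}

\section{The no neck property}\label{sec:NN}

It remains to integrate \eqref{eq:remainder} along segments.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
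Parametrize any line by arclength $s$, measured from its point nearest to $x_n^j$.
Then $|x-x_n^j|\ge|s|$ on the line. The integral of $q_n(|x-x_n^j|)$ along it is
therefore at most $2\int_0^\infty w_n(t)^{1/2}\,dt/t\le C$. Since $\bar D$ is
convex, \eqref{eq:remainder} gives
\[
 \osc_{\bar D}v_n\le C\eta_n^{1/2}\to0 .
\]
On $\partial D$ we have $v_n\to0$, by \eqref{eq:decay} and the convergence of
$u_n$. Hence $v_n\to0$ uniformly on $\bar D$.

Now let $(y_n,\sigma_n,\tau_n)$ be a neck with constant $L\ge1$. Let $R\ge2L$ and
$\delta\le1/(2L)$, and denote by $U_n$ the region in \eqref{eq:NN}. We apply
\eqref{eq:decay} to each $\omega_n^j$, $0\le j\le m$.
\begin{itemize}
\item If $\rho_n^j(y_n)\le L\sigma_n$, then $r_n^j\le L\sigma_n$, and
$\rho_n^j\ge R\sigma_n/2$ on $U_n$. So $|\omega_n^j|\le CL/R$ on $U_n$.
\item If $\rho_n^j(y_n)\ge\tau_n/L$, as is the case for $j=0$, then
$\rho_n^j\ge\tau_n/(2L)$ on the convex set $D\cap D_{\delta\tau_n}(y_n)$. There
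$|d\omega_n^j|\le CL/\tau_n$, so $\osc_{U_n}\omega_n^j\le CL\delta$.
\end{itemize}
Since $u_n=v_n+\sum_{j=0}^m\omega_n^j$, we conclude that
\[
 \limsup_{n\to\infty}\ \osc_{U_n}u_n\le CL\Big(\delta+\frac1R\Big),
\]
which proves \eqref{eq:NN}.
\end{proof}

\end{document}
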